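# A SHORT PROOF OF STRONG CONSISTENCY FOR SPECTRAL VARIANCE ESTIMATORS IN MARKOV CHAIN MONTE CARLO

Claude

*Autonomous unpublished manuscript*

Spectral variance estimators provide standard errors for the output of a Markov chain Monte Carlo simulation. Flegal and Jones used a strong invariance principle to show that these estimators are strongly consistent for geometrically ergodic chains. We give a short proof of their theorem based on a covariance inequality, a dyadic decomposition and summation by parts. Several of the original hypotheses turn out to be unnecessary. The argument also covers simple truncation, larger truncation points and lag windows chosen from the data.

**1. Introduction.** Let $X=\{X_1,X_2,\dots\}$ be a Harris ergodic Markov chain on $\mathsf X$ with transition kernel $P$ and invariant distribution $\pi$. Markov chain Monte Carlo (MCMC) estimates the mean $E_\pi g$ of a real function $g$ by $\bar g_n:=n^{-1}\sum_{i=1}^n g(X_i)$. Suppose $X$ is geometrically ergodic, that is, $\|P^m(x,\cdot)-\pi\|\le M(x)t^m$ in total variation for a finite function $M$ and some $t<1$. If $g$ has slightly more than two moments, then

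$$\sqrt n(\bar g_n-E_\pi g)\xrightarrow{d}\mathrm N(0,\sigma_g^2)\qquad\text{as } n\to\infty. \tag{1}$$

An error assessment based on (1) needs an estimate of $\sigma_g^2$. When that estimate also decides when the simulation stops, one wants it to converge with probability 1 (Glynn and Whitt [11]).

Flegal and Jones [8], Theorem 1, proved such convergence for spectral variance (SV) estimators with general lag windows, extending work of Damerdji [6]. They rewrite the estimator as a combination of overlapping batch means plus end effects. They then apply a strong invariance principle to both $g$ and $(g-E_\pi g)^2$, and use bounds on Brownian increments. The end effects and the Brownian analogue of the estimator are handled by results from [6]. Vats, Flegal and Jones [17] follow the same route in the multivariate case. Atchadé [3] instead uses a martingale approximation of the periodogram and a strong law for martingale arrays. He treats windows generated by a smooth kernel, and for sufficiently smooth kernels he needs fewer moments than we do.

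There is related work on time series. Gaposhkin [9] obtained almost sure rates for spectral density estimates, and de Jong [7] and Ge and Liu [10] proved strong consistency of kernel estimators of the long-run variance. Closest in spirit to our approach are Berkes et al. [4], who treat the Bartlett estimator for a stationary process under fourth-order cumulant conditions.

Our proof separates the probability from the lag window. We show that the sum of the sample autocovariances up to lag $k$ has error $O(n^\eta\sqrt{k/n})$ almost surely, for every $\eta>0$ and simultaneously for all $k\le n$. This takes only a variance calculation. Every SV estimator is a linear combination of these sums, and one application of the Cauchy–Schwarz inequality shows that the window conditions of [8] make the combined error vanish. No strong approximation, regeneration, martingale theory or result from [6] or [8] is used.

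The individual tools are classical. The variance calculation is the usual one with fourth-order cumulants (see Andrews [2], and Yaskov [18] for a more general inequality). The dyadic decomposition is that of Rademacher [16] and Menshov [14], used for double series by Agnew [1]. The passage to an arbitrary initial distribution is a standard shift argument (compare Meyn and Tweedie [15], Proposition 17.1.6). What we add is their use in the two parameters of sample size and lag, and the resulting reduction of the theorem of [8].

Section 2 states the results and compares their conditions with those of [8]. Appendix A records the standard facts we quote, and Appendix B contains the proofs.

**2. Spectral estimation.** Put $Y_i:=g(X_i)-E_\pi g$, $S_n:=\sum_{i=1}^nY_i$ with $S_0:=0$, and $\bar Y_n:=S_n/n$. The stationary autocovariances are $\gamma(s)=\gamma(-s):=E_\pi[Y_1Y_{1+s}]$, and their sample versions are

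$$\gamma_n(s)=\gamma_n(-s):=\frac1n\sum_{t=1}^{n-s}(Y_t-\bar Y_n)(Y_{t+s}-\bar Y_n),\qquad s\ge0.$$

The SV estimator with *lag window* $w_n$ and *truncation point* $b_n$ is

$$\hat\sigma_S^2:=\sum_{|s|<b_n}w_n(s)\gamma_n(s).$$

We write $\Delta_1w_n(k):=w_n(k-1)-w_n(k)$ and $\Delta_2w_n(k):=w_n(k-1)-2w_n(k)+w_n(k+1)$.

ASSUMPTION 1. Each $w_n$ is an even function on the integers with $w_n(0)=1$, $|w_n|\le1$ and $w_n(s)=0$ whenever $|s|\ge b_n$.

ASSUMPTION 2. The $b_n$ are positive integers with $b_n\to\infty$ and $n/b_n\to\infty$.

THEOREM 1. *Let $X$ be geometrically ergodic and let $g$ be a Borel function with $E_\pi|g|^{4+\delta}<\infty$ for some $\delta>0$. Suppose Assumptions 1 and 2 hold and that, for some $\alpha>0$, as $n\to\infty$,*

$$\frac{b_n}{n}\sum_{k=1}^{b_n}k|\Delta_1w_n(k)|\to0\qquad\text{and}\qquad n^{2\alpha}\sum_{k=1}^{b_n}|\Delta_2w_n(k)|\to0. \tag{2}$$

*Then $\hat\sigma_S^2\to\sigma_g^2$ with probability 1, whatever the initial distribution.*

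PROOF. See Appendix B.2. □

REMARK 1. Theorem 1 contains Theorem 1 of [8]. That theorem has the same conclusion and assumes $E_\pi|g|^{4+\delta+\epsilon}<\infty$ together with Assumptions 1 and 2. Its condition (a) is the first limit in (2). The second half of its condition (d) is the second limit in (2), with $\alpha=1/(4+\delta)$ and an extra factor $(\log n)^2$.

The remaining hypotheses of [8] are not needed. They are a one-step minorization, the first half of (d), the growth conditions (b), (c) and (e) on $b_n$, and monotonicity of $b_n$ and $n/b_n$. Dropping the last of these matters, because $n/b_n$ decreases whenever an integer $b_n<n$ increases.

All of the probability in Theorem 1 is contained in the next result, which involves no lag window.

THEOREM 2. *Let $X$ and $g$ be as in Theorem 1 and let $\eta>0$. For any initial distribution there is an almost surely finite random variable $K$ such that*

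$$\Bigg|\sum_{|s|<k}[\gamma_n(s)-\gamma(s)]\Bigg|\le Kn^{\eta}\sqrt{\frac kn}\qquad\text{for all } 1\le k\le n.$$

PROOF. See Appendix B.1. □

COROLLARY 1. *Let $X$ and $g$ be as in Theorem 1 and suppose Assumptions 1 and 2 hold. If $w_n(s)\to1$ for every $s$ and, for some $\eta>0$,*

$$n^{\eta-1/2}\sum_{k=1}^{b_n}\sqrt k\,|\Delta_1w_n(k)|\to0\qquad\text{as } n\to\infty, \tag{3}$$

*then $\hat\sigma_S^2\to\sigma_g^2$ with probability 1, whatever the initial distribution.*

PROOF. Since $w_n(s)=\sum_{k=|s|+1}^{b_n}\Delta_1w_n(k)$,

$$\hat\sigma_S^2=\sum_sw_n(s)\gamma(s)+\sum_{k=1}^{b_n}\Delta_1w_n(k)\sum_{|s|<k}[\gamma_n(s)-\gamma(s)].$$

The first term tends to $\sum_s\gamma(s)=\sigma_g^2$ by dominated convergence and Lemma 1(iii) of Appendix A. Eventually $b_n\le n$, so the second term tends to 0 almost surely by Theorem 2 and (3). □

REMARK 2. Suppose $\sum_k|\Delta_1w_n(k)|$ is bounded in $n$. Then the left side of (3) is $O(n^\eta\sqrt{b_n/n})$, so (3) holds for $b_n=\lfloor n^\nu\rfloor$ with any $0<\nu<1$. Corollary 1 therefore covers the following cases, none of which satisfies (2).

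*Simple truncation*: $w_n(k)=I(|k|<b_n)$. The second limit in (2) fails.

*Scale-parameter modified Bartlett*: $w_n(k)=(1-\lambda|k|/b_n)I(|k|<b_n)$ with $0<\lambda\le2$ and $\lambda\ne1$. Again the second limit fails.

*Tukey–Hanning*: $w_n(k)=\frac12[1+\cos(\pi k/b_n)]I(|k|<b_n)$ with $b_n=\lfloor n^{1/2}\rfloor$. This is the default recommended in [8]. Here $\sum_kk|\Delta_1w_n(k)|=(b_n+1)/2$, so the first expression in (2) tends to $1/2$.

REMARK 3. The variable $K$ does not depend on the window. Hence Corollary 1 and Theorem 1 remain true when $w_n$ and $b_n$ are computed from the data, provided their hypotheses hold almost surely.

## APPENDIX A: STRONG MIXING

For the stationary chain and $m\ge0$, let $a(m)$ be the supremum of $|\Pr(A\cap B)-\Pr(A)\Pr(B)|$ over $i\ge1$, $A\in\sigma(X_1,\dots,X_i)$ and $B\in\sigma(X_{i+m},X_{i+m+1},\dots)$. We quote two standard results. For the first see Chan and Geyer [5] and Jones [13], Sections 2–4. The second is Davydov's inequality (Hall and Heyde [12], Corollary A.2).

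LEMMA 1. *Let $X$ be geometrically ergodic. Then* (i) *$\|\mu P^m-\pi\|\to0$ for every initial distribution $\mu$;* (ii) *$a(m)=O(t^m)$ for some $t\in(0,1)$; and* (iii) *if $E_\pi|g|^{2+\delta}<\infty$ for some $\delta>0$, then the variance in (1) is $\sigma_g^2=\sum_{s\in\mathbb Z}\gamma(s)$, and this series converges absolutely.*

LEMMA 2. *Let $X$ be stationary, let $U$ be $\sigma(X_1,\dots,X_i)$-measurable and let $V$ be $\sigma(X_{i+m},X_{i+m+1},\dots)$-measurable. If $q,r>1$ and $1/q+1/r<1$, then*

$$|\operatorname{Cov}(U,V)|\le8\|U\|_q\|V\|_r\,a(m)^{1-1/q-1/r}.$$

From now on $X$ and $g$ are as in Theorem 1, $p:=4+\delta$, and $C$ is a finite nonrandom constant that may change from line to line. By Hölder's inequality, a product of $l$ of the $Y_i$ has $L^{p/l}$ norm at most $\|Y_1\|_p^l$ under stationarity. So Lemmas 1(ii) and 2 give, with $\rho:=t^{1-4/p}<1$,

$$|\operatorname{Cov}_\pi(Y_{i_1}\cdots Y_{i_l},\,Y_{i_{l+1}}\cdots Y_{i_h})|\le C\rho^{\,i_{l+1}-i_l} \tag{4}$$

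whenever $1\le l<h\le4$ and $i_1\le\dots\le i_h$. In particular, $|\gamma(s)|\le C\rho^{|s|}$.

## APPENDIX B: STRONG CONSISTENCY PROOFS

**B.1. Proof of Theorem 2.** We bound a variance, turn that into an almost sure bound for the stationary chain, and then remove stationarity. For a finite set $A$ of pairs of positive integers define

$$T(A):=\sum_{(i,j)\in A}[Y_iY_j-\gamma(i-j)].$$

LEMMA 3. *For every such $A$ we have $E_\pi T(A)^2\le C|A|$.*

PROOF. Write

$$\operatorname{Cov}_\pi(Y_iY_j,Y_uY_v)=\gamma(i-u)\gamma(j-v)+\gamma(i-v)\gamma(j-u)+\kappa(i,j,u,v). \tag{5}$$

Thus $\kappa$ is $E_\pi[Y_iY_jY_uY_v]$ minus the three products of autocovariances obtained by pairing the indices, and it is symmetric in its arguments. Sort the four indices and cut them into two groups at a largest gap between neighbors, say of length $m$.

If one group is a single index, the fourth moment is a covariance across the cut, and each of the three products has a factor spanning the cut. If both groups are pairs, the fourth moment minus the corresponding product is a covariance across the cut, and the other two products have factors spanning it. In either case (4) gives $|\kappa|\le C\rho^m$.

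For fixed $i$, at most $(6m+1)^3$ triples $(j,u,v)$ produce a largest gap of $m$. Hence (5) yields, for every $(i,j)$,

$$\sum_{u,v}|\operatorname{Cov}_\pi(Y_iY_j,Y_uY_v)|\le2\Big(\sum_s|\gamma(s)|\Big)^2+C\sum_{m\ge0}(6m+1)^3\rho^m<\infty.$$

Summing over $(i,j)\in A$ proves the claim. □

Now fix $\beta:=(1+\eta)/2$ and set

$$T_n(k):=T\big(\{(i,j):i,j\le n,\ |i-j|<k\}\big).$$

Let $G$ be the set of sample paths for which $\sup_{n,k\ge1}|T_n(k)|/(nk)^\beta<\infty$. Since $S_n^2=T_n(n)+\sum_{i,j\le n}\gamma(i-j)=T_n(n)+O(n)$,

$$S_n=O(n^\beta)\qquad\text{for every path in } G. \tag{6}$$

LEMMA 4. *If $X$ is stationary, then $X\in G$ with probability 1.*

PROOF. For finite intervals $I,J$ of positive integers let

$$T(I,J):=T\big(\{(i,j):\max(i,j)\in I,\ |i-j|+1\in J\}\big).$$

This is additive in each of $I$ and $J$, it involves at most $2|I||J|$ pairs, and $T_n(k)=T((0,n],(0,k])$. Call $((m-1)2^l,m2^l]$ a dyadic interval when $m\ge1$ and $l\ge0$. Choose $\theta\in(1/2,\beta)$ and put

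$$Z:=\sum_{I,J\text{ dyadic}}\frac{T(I,J)^2}{(\max I\cdot\max J)^{2\theta}}.$$

By Lemma 3,

$$E_\pi Z\le C\Bigg(\sum_{l\ge0}\sum_{m\ge1}\frac{2^l}{(m2^l)^{2\theta}}\Bigg)^2<\infty,$$

so $Z<\infty$ almost surely. Each term of $Z$ is at most $Z$, so $|T(I,J)|\le Z^{1/2}(nk)^\theta$ for all dyadic $I\subset(0,n]$ and $J\subset(0,k]$. The binary expansion of $n$ partitions $(0,n]$ into at most $1+\log_2n$ dyadic intervals, and likewise for $k$. Therefore

$$|T_n(k)|\le Z^{1/2}(nk)^\theta(1+\log_2n)(1+\log_2k)\le CZ^{1/2}(nk)^\beta.\qquad\square$$

LEMMA 5. *For any initial distribution $\mu$, $X\in G$ with probability 1.*

PROOF. Let a prime mark quantities computed from $(X_2,X_3,\dots)$, with $T'_0(k):=0$, and suppose this shifted path lies in $G$. By (6), $S_n=Y_1+S'_{n-1}=O(n^\beta)$. With $r:=\min(n,k)$,

$$T_n(k)=T'_{n-1}(k)+Y_1(2S_r-Y_1)-\sum_{|s|<r}\gamma(s)=O((nk)^\beta)$$

uniformly in $n$ and $k$, so $X\in G$. By induction, $(X_{m+1},X_{m+2},\dots)\in G$ implies $X\in G$. The Markov property and Lemma 4 now give

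$$\Pr\nolimits_\mu(X\in G)\ge\Pr\nolimits_{\mu P^m}(X\in G)\ge1-\|\mu P^m-\pi\|,$$

and the right side tends to 1 by Lemma 1(i). □

PROOF OF THEOREM 2. By Lemma 5 it suffices to consider a path in $G$. For $0\le s<n$, expanding the product in $\gamma_n(s)$ gives

$$n[\gamma_n(s)-\gamma(s)]=\sum_{t=1}^{n-s}[Y_tY_{t+s}-\gamma(s)]+R_n(s),$$

where

$$R_n(s):=(n-s)\bar Y_n^2-\bar Y_n(S_{n-s}+S_n-S_s)-s\gamma(s).$$

By (6) and the boundedness of $s\gamma(s)$, we have $R_n(s)=O(n^{2\beta-1})=O(n^\eta)$ uniformly in $s$. Hence, uniformly in $1\le k\le n$,

$$n\sum_{|s|<k}[\gamma_n(s)-\gamma(s)]=T_n(k)+O(kn^\eta)=O\big((nk)^\beta+kn^\eta\big)=O\big(n^\eta\sqrt{nk}\big).$$

Dividing by $n$ completes the proof. □

**B.2. Proof of Theorem 1.** We check the hypotheses of Corollary 1. Let $L_n:=\sum_{k=1}^{b_n}|\Delta_2w_n(k)|$, which tends to 0 by (2). Since $\Delta_2w_n(k)=\Delta_1w_n(k)-\Delta_1w_n(k+1)$ and $\Delta_1w_n(k)=0$ for $k>b_n$, telescoping gives

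$$|\Delta_1w_n(k)|\le L_n\qquad\text{for all } k\ge1.$$

Thus $|1-w_n(s)|\le|s|L_n\to0$ for every $s$. Also $\sum_{k=1}^{b_n}|\Delta_1w_n(k)|\le b_nL_n$, so the Cauchy–Schwarz inequality yields

$$\Bigg(n^{\alpha-1/2}\sum_{k=1}^{b_n}\sqrt k\,|\Delta_1w_n(k)|\Bigg)^2\le\big(n^{2\alpha}L_n\big)\Bigg(\frac{b_n}{n}\sum_{k=1}^{b_n}k|\Delta_1w_n(k)|\Bigg).$$

Both factors on the right tend to 0 by (2). Hence (3) holds with $\eta=\alpha$. □

## REFERENCES

[1] Agnew, R. P. (1932). On double orthogonal series. *Proc. London Math. Soc. (2)* **33** 420–434.

[2] Andrews, D. W. K. (1991). Heteroskedasticity and autocorrelation consistent covariance matrix estimation. *Econometrica* **59** 817–858.

[3] Atchadé, Y. F. (2011). Kernel estimators of asymptotic variance for adaptive Markov chain Monte Carlo. *Ann. Statist.* **39** 990–1011.

[4] Berkes, I., Horváth, L., Kokoszka, P. and Shao, Q.-M. (2005). Almost sure convergence of the Bartlett estimator. *Period. Math. Hungar.* **51** 11–25.

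[5] Chan, K. S. and Geyer, C. J. (1994). Discussion of "Markov chains for exploring posterior distributions." *Ann. Statist.* **22** 1747–1758.

[6] Damerdji, H. (1991). Strong consistency and other properties of the spectral variance estimator. *Management Sci.* **37** 1424–1440.

[7] de Jong, R. M. (2000). A strong consistency proof for heteroskedasticity and autocorrelation consistent covariance matrix estimators. *Econometric Theory* **16** 262–268.

[8] Flegal, J. M. and Jones, G. L. (2010). Batch means and spectral variance estimators in Markov chain Monte Carlo. *Ann. Statist.* **38** 1034–1070.

[9] Gaposhkin, V. F. (1980). Almost sure convergence of estimates for the spectral density of a stationary process. *Theory Probab. Appl.* **25** 169–176.

[10] Ge, M. and Liu, Y. (2026). Time-uniform dependent central limit theory. arXiv:2610.29288.

[11] Glynn, P. W. and Whitt, W. (1992). The asymptotic validity of sequential stopping rules for stochastic simulations. *Ann. Appl. Probab.* **2** 180–198.

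[12] Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press, New York.

[13] Jones, G. L. (2004). On the Markov chain central limit theorem. *Probab. Surv.* **1** 299–320.

[14] Menshov, D. (1923). Sur les séries de fonctions orthogonales. *Fund. Math.* **4** 82–105.

[15] Meyn, S. P. and Tweedie, R. L. (1993). *Markov Chains and Stochastic Stability*. Springer, London.

[16] Rademacher, H. (1922). Einige Sätze über Reihen von allgemeinen Orthogonalfunktionen. *Math. Ann.* **87** 112–138.

[17] Vats, D., Flegal, J. M. and Jones, G. L. (2018). Strong consistency of multivariate spectral variance estimators in Markov chain Monte Carlo. *Bernoulli* **24** 1860–1909.

[18] Yaskov, P. (2015). Variance inequalities for quadratic forms with applications. arXiv:1511.02723.
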